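\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\idc}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Convex Optimization and Linear Classification with Local Privacy:\\ How Many Rounds Are Needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

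\begin{document}
\maketitle

\begin{abstract}
We study the number of rounds of interaction needed for learning under local differential privacy. For Stochastic Convex Optimization (SCO) with $K$ private labels, one round suffices when the number $n$ of users is at least linear in $K$ \citep{chua}. For unrestricted data, one-round protocols for SCO and for large-margin linear classification need exponentially many users \citep{df}, and it was left open whether a few rounds are enough. We address both problems and find that they behave very differently.

For SCO with excess risk $\alpha$, we give a protocol with $O(\min\{\alpha^{-1},\alpha^{-2/3}\log^{1/3}K\})$ rounds and polynomially many users. We prove a lower bound, valid for fully interactive protocols, that matches it up to factors logarithmic in $n$ as soon as $n$ is sublinear in $K$. For unrestricted data the answer is $\Theta(1/\alpha)$, and fewer rounds require exponentially many users.

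For linear classification with margin $\gamma$, we show that $\gamma^{-c}$ rounds (up to logarithms) and polynomially many users suffice for \emph{every} constant $c>0$. With quasi-polynomially many users, polylogarithmically many rounds suffice. Conversely, for error $\gamma$, nearly $\log(1/\gamma)$ rounds are then necessary.
\end{abstract}

\section{Introduction}

Differential Privacy (DP) \citep{dmns} limits what a computation can reveal about any one of its inputs. In the \emph{local} model \citep{klnrs}, users trust no one with their data and randomize everything that they send. Often only part of a record is sensitive. Label DP \citep{ch} captures this by treating the features as public.

\begin{definition}[Label DP]
A randomized function of $\{(X_i,Y_i)\}_{i\in[n]}$ is \emph{$\eps$-Label DP} if changing one label $Y_i$ changes the probability of each event by a factor of at most $e^\eps$.
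\end{definition}

A protocol satisfies \emph{local Label DP} (L-LDP) if its whole transcript is Label DP. Standard local DP is the special case in which there are no public features and the entire record is the label.

In Stochastic Convex Optimization (SCO), $n$ users hold i.i.d.\ samples from a distribution $P$ on $\mathcal X\times[K]$, where $K\ge2$. We are given a closed convex set $\cW\subset\bbR^d$ of diameter at most $R$, and a loss $\ell(w,z)$ that is convex and $L$-Lipschitz in $w$. With $\cL(w,P)=\E_{z\sim P}\,\ell(w,z)$, the \emph{excess risk} of an output $\hat w\in\cW$ is $\E\,\cL(\hat w,P)-\min_{w\in\cW}\cL(w,P)$.

Improving on \citet{ghazi21}, \citet{chua} showed that for $\eps\le1$ a non-interactive L-LDP protocol attains excess risk $\alpha RL$ with $O(K/(\eps\alpha)^2)$ users. They also showed that their rate is optimal, even with interaction, once $n\gtrsim K^2/\eps^2$. When labels outnumber users, as for text or for entire records, this guarantee is vacuous. Private gradient descent still works with $\poly(d,1/\alpha,1/\eps)$ users, but it takes many rounds. Rounds are costly, since each one waits for a large population of devices.

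\citet{stu} asked how much interaction locally private convex optimization needs. They proved lower bounds for algorithms that see the loss only near chosen query points. Round lower bounds are also known for span-restricted algorithms \citep{as} and for gradient and proximal oracles \citep{wwsms}. These do not cover general protocols, where a user may report any function of their record. For general protocols, \citet{df} proved that \emph{one} round requires exponentially many users, both for SCO and for learning halfspaces with a margin. Multi-round lower bounds are known for pointer chasing when each user speaks once \citep{jmr}. \citet{df} left the following question open, noting that protocols which revisit users might call for a different approach: can convex optimization and linear classification be solved with a small number of rounds?

\subsection{Our Contributions}

We determine the round complexity of SCO in high dimension up to logarithmic factors, and show that linear classification needs far fewer rounds. Our protocols are \emph{sequential}: each user speaks at most once. Our lower bounds hold for fully interactive protocols (Section~\ref{sec:prelim}).

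Our first contribution is a protocol for SCO. The bound $O(1/\alpha)$ below is the classical rate obtained by smoothing \citep{nesterov}. The new part is that a finite label space lowers the exponent to $2/3$, at a cost of only $\log^{1/3}K$.

\begin{theorem}\label{thm:upper}
For all $\alpha,\eps\in(0,1]$, there is a sequential $\eps$-L-LDP protocol for SCO with excess risk at most $\alpha RL$ that uses $\poly(d,1/\alpha,1/\eps)$ users, regardless of $K$, and
\[
O\left(\min\left\{\frac1\alpha,\ \frac{\log^{1/3}K}{\alpha^{2/3}}\right\}\right)\ \text{rounds.}
\]
\end{theorem}

Our second contribution shows that both exponents are optimal.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that the following holds. Let $\eps>0$, let $n,r\ge1$, and put $H=r\,(2+n(e^\eps-1)^2)$. In each case below there is an SCO problem over a Euclidean ball, with $K$ labels and no features, on which every $r$-round $\eps$-L-LDP protocol with $n$ users has the stated excess risk for some $P$.
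\begin{enumerate}
\item[(i)] If $K\ge H^C$ and $d\ge Cr^3\log H$, the excess risk is
\[
\Omega\left(RL\cdot\min\left\{\frac1r,\ \frac1{r^{3/2}}\sqrt{\frac{\log K}{\log H}}\right\}\right).
\]
\item[(ii)] If $K\ge C\max\{H,(r\log K)^2\}$ and $d\ge Cr^3\log^4K$, it is $\Omega\big(RL\cdot(r\log K)^{-3/2}\big)$.
\end{enumerate}
\end{theorem}

To summarize, let $\eps\le1$, let $n$ be at least a suitable polynomial in $d/(\alpha\eps)$, and let $d\gtrsim\alpha^{-3}\log^4n$. The number of rounds needed for excess risk $\alpha RL$ is:
\begin{itemize}
\item one, if $K\lesssim\alpha^2\eps^2n$, by \citet{chua};
\item $\min\{\alpha^{-1},\alpha^{-2/3}\log^{1/3}K\}$ up to a factor $\poly(\log n)$, if $K\gtrsim\eps^2n/\alpha$;
\item $\Theta(1/\alpha)$, if $\log K\gtrsim(\log n)/\alpha$.
\end{itemize}
Thus a few extra rounds cannot remove the linear dependence on $K$ in the sample complexity of \citet{chua}. For standard local DP, where $K$ is unrestricted, part (i) says that excess risk $o(RL/r)$ in $r$ rounds forces $H\ge\exp(\Omega(d/r^3))$. This answers the question of \citet{df} for convex optimization in the negative.

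Our third contribution concerns linear classification under standard local DP. A distribution on pairs $(x,y)\in\bbR^d\times\{\pm1\}$ has \emph{margin} $\gamma$ if there is a unit vector $w^*$ such that $\|x\|\le1$ and $y\ip{w^*}{x}\ge\gamma$ almost surely. As in \citet{df}, the learner may output any classifier.

\begin{theorem}\label{thm:class}
For all $\gamma,\alpha\in(0,1/2]$, $\eps\in(0,1]$ and integers $k\ge1$, there is a sequential $\eps$-locally private protocol with expected classification error at most $\alpha$ on every distribution with margin $\gamma$, which uses
\[
O\big(\gamma^{-9/k}\,(k\log(d/\gamma))^5\log(1/\alpha)\big)\ \text{rounds}
\qquad\text{and}\qquad
(d/\gamma)^{O(k)}\poly(1/\alpha,1/\eps)\ \text{users.}
\]
\end{theorem}

A large constant $k$ makes the exponent of $1/\gamma$ in the number of rounds arbitrarily small, with polynomially many users. Taking $k=\lceil\log(1/\gamma)\rceil$ gives polylogarithmically many rounds and quasi-polynomially many users, so the exponential lower bound of \citet{df} does not extend to that many rounds. For comparison, the private Perceptron takes $O(\gamma^{-2})$ rounds \citep[see][]{df}. Even without privacy, the parallel algorithms that we know of have depth $\widetilde O(\gamma^{-1})$ \citep{ls} and $\widetilde O(\gamma^{-2/3})$ \citep{kos26}, although the latter solves the harder problem of finding a hyperplane of nearly maximum margin.

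Finally, a constant number of rounds does not suffice for classification either.

\begin{theorem}\label{thm:classlb}
There is a constant $C$ such that the following holds for $\eps\le1$, $\gamma\le1/C$ and $d\ge C\log^5(n/\gamma)$. If an $r$-round $\eps$-locally private protocol with $n$ users has expected error at most $\gamma$ on every distribution with margin $\gamma$, then $r=\Omega\big(\log(1/\gamma)/\log\log(n/\gamma)\big)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We write $Pf=\E_{z\sim P}f(z)$, also for vector-valued $f$. The norm $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix.

\begin{definition}[$r$-Round Protocol]
In each of $r\ge1$ rounds, the analyzer broadcasts a message and then all users answer simultaneously (an answer may be empty). Every message may depend on the public features, on all earlier messages, and on the private coins of its sender. A user's answers may also depend on that user's label. After the last round the analyzer computes an output. The protocol is \emph{$\eps$-L-LDP} if the list of all messages is $\eps$-Label DP.
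\end{definition}

This is the fully interactive model used by \citet{chua}, with the rounds counted. As there, transcripts are discrete. A user may answer in every round, and we do not assume that privacy follows from a composition theorem.

Our protocols use \emph{statistical queries} \citep{klnrs}. Given $f$ with values in $[-1,1]$, a user holding $z$ reports a random sign with mean $f(z)\tanh(\eps/2)$. This report is $\eps$-DP. By Hoeffding's inequality, for $\eps\le1$, a group of $O(\log(1/\beta)/(\eps\tau)^2)$ fresh users estimates $Pf$ to within \emph{tolerance} $\tau$, except with probability $\beta$. Disjoint groups can answer any number of queries in the same round.

\section{Label DP Algorithm for SCO with Few Rounds}\label{sec:algo}

We start from a primal--dual method in the style of \citet{cp}, in which the primal step uses a prediction of the next average subgradient \citep{rs}. A better prediction permits a longer step. The analyzer predicts by simulating the users under a model $Q$ of their labels. If the prediction fails, it discards the step and corrects $Q$ by multiplicative weights, which can happen only a limited number of times.

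Keeping one belief for each user's label follows the central-model algorithm of \citet{ghazi24}, which builds on \citet{hr}. Alternating between long steps and corrections of a model is the idea of the ``smooth-until-proven-guilty'' method of \citet{kos25} for matrix games. To combine the two, we clip at a level chosen from the model, so that the prediction error is small \emph{relative} to the size of the dual step.

By scaling, let $R=L=1$. Extend each $\ell(\cdot,z)$ to a convex $1$-Lipschitz function on $\bbR^d$. We first minimize the empirical loss. Let $\hP$ be the uniform distribution on the pairs $(i,Y_i)$, and for $z=(i,y)\in[n]\times[K]$ write $\ell(w,z)$ for $\ell(w,(X_i,y))$. A \emph{model} is a distribution of the form $Q(i,y)=Q(y\mid i)/n$.

Fix $\delta\in(0,1]$ and $\xi\in(0,\delta^2/8]$, and let $\eta=1/(3\delta)$. The analyzer maintains a model $Q$ and a function $g:[n]\times[K]\to\bbR^d$. For $w\in\cW$ define
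\[
p_w(z)=\arg\min_{p\in\bbR^d}\Big\{\ell(p,z)-\ip{g(z)}{p}+\frac\eta2\|p-w\|^2\Big\},
\qquad
\Delta_w(z)=\eta\,(w-p_w(z)).
\]
By optimality, $g(z)+\Delta_w(z)$ is a subgradient of $\ell(\cdot,z)$ at $p_w(z)$, so its norm is at most $1$. Let $\tau_w>0$ and $f_w$ be determined by
\begin{equation}\label{eq:tau}
f_w(z)=\frac{\Delta_w(z)}{\max\{\tau_w,\|\Delta_w(z)\|\}},
\qquad
Q\|f_w\|^2+\frac{\xi^2}{\tau_w^2}=\delta^2,
\end{equation}
and let $\Phi_w=(f_w,\|f_w\|^2)$, which takes values in $\bbR^{d+1}$. As a function of $\tau_w$, the left side of the second equation decreases strictly from $\infty$ to $0$. It is jointly continuous in $(w,\tau_w)$, because proximal maps are continuous. Hence $\tau_w$ is unique and continuous in $w$, and the point in line~\ref{line:fp} of Algorithm~\ref{alg:sco} exists by Brouwer's theorem. Finding it needs no interaction.

\begin{algorithm}[h]
\caption{Label DP SCO with Predicted Subgradients.}\label{alg:sco}
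\begin{algorithmic}[1]
\STATE Choose any $u\in\cW$; set $g\gets0$, $G\gets0$, and $Q(\cdot\mid i)\gets$ uniform for all $i$
\WHILE{fewer than $T$ points have been accepted}
\STATE Find $w\in\cW$ with $w=\Proj_\cW\big(u-\eta\,(G+\tau_w\,Qf_w)\big)$ \label{line:fp}
\STATE In one round, get $G'$ and $\Phi'$ with $\|G'-\hP(g+\Delta_w)\|\le\xi$ and $\|\Phi'-\hP\Phi_w\|\le\xi$ \label{line:query}
\STATE $e\gets\Phi'-Q\Phi_w$
\IF{$\|e\|>\delta^2/4$}
\STATE \emph{Reject:} multiply each $Q(y\mid i)$ by $\exp\big(\ip{e}{\Phi_w(i,y)}/(32\|e\|)\big)$ and renormalize for each $i$
\ELSE
\STATE \emph{Accept} $w$: set $g\gets g+\Delta_w$, $G\gets G'$, $u\gets\Proj_\cW(u-\eta G')$
\ENDIF
\ENDWHILE
\RETURN the average $\bar w$ of the accepted points
\end{algorithmic}
\end{algorithm}

The \emph{model-free} variant sets $\delta=1$, omits the term $\tau_wQf_w$ in line~\ref{line:fp}, and always accepts.

\begin{lemma}\label{lem:model}
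Algorithm~\ref{alg:sco} rejects at most $512\,\delta^{-2}\ln K$ times. Whenever it accepts $w$,
\[
\|\hP\Delta_w-\tau_wQf_w\|\le2\delta\sqrt{\hP\|\Delta_w\|^2+\xi^2}.
\]
\end{lemma}

\begin{proof}
We omit the subscript $w$. The potential $\frac1n\sum_i\ln(1/Q(Y_i\mid i))$ starts at $\ln K$ and is nonnegative. At a rejection, let $q=\ip{e}{\Phi}/\|e\|$. Then $(\hP-Q)q\ge\|e\|-\xi\ge\delta^2/8$. Since $\|\Phi\|^2\le2\|f\|^2$, we also have $|q|\le\sqrt2$ and $Qq^2\le2\delta^2$. Using $\exp(s)\le1+s+s^2$ for $|s|\le1$, the potential falls by
\[
\frac{\hP q}{32}-\frac1n\sum_i\ln\sum_yQ(y\mid i)\exp\Big(\frac{q(i,y)}{32}\Big)
\ \ge\ \frac{(\hP-Q)q}{32}-\frac{Qq^2}{32^2}\ \ge\ \frac{\delta^2}{512}.
\]
This proves the first claim.

At an acceptance, $\|(\hP-Q)\Phi\|\le\delta^2/2$. Let $v=\hP\|\Delta\|^2$. The last coordinate of $\Phi$ and \eqref{eq:tau} give
\[
\hP\|f\|^2\le\tfrac32\delta^2,
\qquad
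\tfrac12\delta^2\tau^2\le\tau^2\hP\|f\|^2+\xi^2\le v+\xi^2 .
\]
Now $\Delta=\tau f$ unless $\|\Delta\|>\tau$, in which case $\|f\|=1$. So $\|\Delta-\tau f\|\le\|\Delta\|\,\|f\|$, and Cauchy--Schwarz gives $\|\hP(\Delta-\tau f)\|\le\delta\sqrt{3v/2}$. Moreover, $\tau\|(\hP-Q)f\|\le\tau\delta^2/2\le\delta\sqrt{(v+\xi^2)/2}$. The second claim follows since $\sqrt{3/2}+\sqrt{1/2}<2$.
\end{proof}

\begin{lemma}\label{lem:conv}
For both variants and every $w^*\in\cW$, we have $\cL(\bar w,\hP)-\cL(w^*,\hP)\le3\delta/T+2\xi$.
\end{lemma}

\begin{proof}
Let $w_t,p_t,\Delta_t$ belong to the $t$th accepted step, and let $g_t,G_t,u_t$ be the state after it. Let $m_t$ be the prediction used in line~\ref{line:fp}, so that $w_t=\Proj_\cW(u_{t-1}-\eta m_t)$. Put $v_t=\hP\|\Delta_t\|^2$.

Fix $z$. Since $g_t$ is a subgradient at $p_t=w_t-\Delta_t/\eta$, and $\Delta_t=g_t-g_{t-1}$,
\[
\ell(p_t,z)-\ell(w^*,z)\le\ip{g_t}{p_t-w^*}
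=\ip{g_t}{w_t-w^*}-\frac{\|g_t\|^2-\|g_{t-1}\|^2+\|\Delta_t\|^2}{2\eta}.
\]
The average of the $p_t$ is $\bar w-g_T/(\eta T)$, so $T\ell(\bar w,z)\le\sum_t\ell(p_t,z)+\|g_T\|/\eta$. Sum over $t$, use $\|g_T\|-\|g_T\|^2/2\le1/2$, and average over $z\sim\hP$. As $\|G_t-\hP g_t\|\le\xi$, we get
\begin{equation}\label{eq:dual}
T\big(\cL(\bar w,\hP)-\cL(w^*,\hP)\big)\le\sum_t\ip{G_t}{w_t-w^*}+T\xi+\frac1{2\eta}-\sum_t\frac{v_t}{2\eta}.
\end{equation}

The optimality conditions of the two projections give
\begin{align*}
2\eta\ip{m_t}{w_t-u_t}&\le\|u_{t-1}-u_t\|^2-\|w_t-u_t\|^2,\\
2\eta\ip{G_t}{u_t-w^*}&\le\|u_{t-1}-w^*\|^2-\|u_t-w^*\|^2-\|u_{t-1}-u_t\|^2.
\end{align*}
Adding $2\eta\ip{G_t-m_t}{w_t-u_t}\le\eta^2\|G_t-m_t\|^2+\|w_t-u_t\|^2$ and summing over $t$ yields
\begin{equation}\label{eq:primal}
\sum_t\ip{G_t}{w_t-w^*}\le\frac1{2\eta}+\frac\eta2\sum_t\|G_t-m_t\|^2.
\end{equation}
By Lemma~\ref{lem:model}, $\|G_t-m_t\|\le2\delta\sqrt{v_t+\xi^2}+2\xi$. This also holds in the model-free variant, because $\|\hP\Delta_t\|\le\sqrt{v_t}$. Therefore
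\[
\frac\eta2\|G_t-m_t\|^2\le\frac{8\delta^2v_t+16\xi^2}{6\delta}\le\frac{v_t}{2\eta}+\xi .
\]
With \eqref{eq:primal}, this bounds the right side of \eqref{eq:dual} by $1/\eta+2T\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\alpha\ln K\le1$, run Algorithm~\ref{alg:sco} with $\delta=(\alpha\ln K)^{1/3}$. Otherwise run the model-free variant. Take $T=\lceil12\delta/\alpha\rceil$ and $\xi=\alpha\delta^2/8$. By Lemma~\ref{lem:conv}, the empirical excess loss is at most $\alpha/2$. The number of rounds is at most $T+512\delta^{-2}\ln K=O(\alpha^{-2/3}\log^{1/3}K)$ in the first case and $T=O(1/\alpha)$ in the second. We stop at this bound even if some estimate was inaccurate.

Line~\ref{line:query} consists of $2d+1$ statistical queries to $\hP$ of tolerance $\xi/\sqrt{d+1}$. Hence $n_0=\poly(d,1/\alpha,1/\eps)$ reports, from indices drawn independently and uniformly from $[n]$, make all the estimates accurate except with probability $\alpha/8$. We draw these indices in advance. If any two coincide, which has probability at most $n_0^2/n$, we output an arbitrary point of $\cW$ without asking anything. The protocol is therefore sequential and $\eps$-L-LDP.

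Finally, Hoeffding's inequality on a $(1/n)$-net of $\cW$ shows that the expected supremum over $w$ of the sampling error of $\ell(w,\cdot)-\ell(w^*,\cdot)$ is $O(\sqrt{d\log n/n})$. The excess risk is thus at most $\alpha/2+\alpha/8+n_0^2/n+O(\sqrt{d\log n/n})$, which is at most $\alpha$ for polynomial $n$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

We first give a round elimination lemma for fully interactive protocols. Suppose that the data distribution depends on a sequence of secret keys, and that a query chosen with knowledge of the first $t-1$ keys can essentially detect only the first $t$. The lemma says that $r$ rounds then reveal at most $r$ keys. Recall that $H=r(2+n(e^\eps-1)^2)$.

\begin{lemma}\label{lem:rounds}
Let $\zeta=(\zeta_1,\dots,\zeta_{r+1})$ consist of independent random keys with finite ranges. Let $P$ be a distribution on a finite label set that depends on $\zeta$, and let $P_t$ be one that depends only on $\zeta_{\le t}$. Suppose that for every $t\le r$, every value of $\zeta_{<t}$, and every real function $f$,
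\begin{equation}\label{eq:hidden}
\E\big[(Pf-P_tf)^2\mid\zeta_{<t}\big]\le\kappa\|f\|_\infty^2 .
\end{equation}
Let $O$ be the output of an $r$-round $\eps$-L-LDP protocol on $n$ samples from $P$. Then $(\zeta,O)$ is within total variation distance $\sqrt{\kappa H/2}$ of a pair $(\zeta,\widetilde O)$ in which $\zeta_{r+1}$ is independent of $(\zeta_{\le r},\widetilde O)$.
\end{lemma}

\begin{proof}
Fix a possible history up to and including the broadcast of round $t$, and fix a user. Let $q(y)$ be the probability that this user, holding $y$ and shown the other parties' messages in the history, gives the answers recorded there. Let $q_o(y)$ be the probability that the user does so and then answers $o$ in round $t$. Thus $\sum_oq_o=q$. We discard answers with $q_o\equiv0$.

The parties have independent coins. So the probability of a partial transcript, given all labels, is a product of one such factor for each user and a factor for the analyzer that does not depend on the labels. This has three consequences.
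\begin{itemize}
\item Privacy gives $\mu_o\le q_o\le e^\eps\mu_o$, where $\mu_o=\min_yq_o(y)>0$.
\item If the labels are i.i.d.\ from $P$, then given the history the answers in round $t$ are independent, and our user answers $o$ with probability $Pq_o/Pq$.
\item The output is a fixed randomized function of the transcript.
\end{itemize}

Define an \emph{ideal} process in which the analyzer behaves in the same way, but the answers in round $t$ are drawn independently with probabilities $P_tq_o/P_tq$. Let $\widetilde O$ be its output. By induction, $\zeta_{\ge t}$ is independent of $\zeta_{<t}$ together with the ideal history before the answers of round $t$. In particular, $\widetilde O$ has the stated independence property.

Write $a_o=P_tq_o$ and $b_o=Pq_o$, with sums $A$ and $B$. Using $\ln s\le s-1$ twice, the KL divergence from the ideal law of the user's answer to the real one is
\[
\frac1A\sum_oa_o\ln\frac{a_o}{b_o}+\ln\frac BA
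\ \le\ \frac1A\sum_o\frac{(a_o-b_o)^2}{b_o}
\ \le\ \frac1{\sum_o\mu_o}\sum_o\frac{\big((P-P_t)(q_o-\mu_o)\big)^2}{\mu_o}.
\]
In the ideal process, condition on the history and on $\zeta_{<t}$. The functions $q_o-\mu_o$ are then fixed and bounded by $(e^\eps-1)\mu_o$, while $\zeta_{\ge t}$ keeps its original law. By \eqref{eq:hidden}, the right side has expectation at most $\kappa(e^\eps-1)^2$. By the chain rule over the $r$ rounds and $n$ users, the divergence between the two joint laws of keys and transcript is at most $\kappa H$. Pinsker's inequality completes the proof.
\end{proof}

We apply the lemma to a convex version of pointer chasing \citep{nw,jmr}. The loss is a chain that links consecutive blocks of $w$, as in oracle lower bounds \citep{as,wwsms}. Here each true link is hidden among many decoy links, which the optimum satisfies automatically. A label describes $s$ of the $k$ links. A larger $s$ makes the chain stiffer but needs more labels, and this is the source of the two exponents.

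\begin{lemma}\label{lem:chain}
Let $M\ge2$ be a power of two, let $m,s,b$ be positive integers, and put $k=bs$ and $N=M^m$. Suppose that, for a sufficiently large constant $C_0$,
\[
b>m,\quad k\ge(r+1)m,\quad N\ge32k,\quad b^2N\ge8kH,\quad K\ge b(MN)^s,\quad d\ge C_0k^3\ln N.
\]
Then there is a convex $1$-Lipschitz loss on the unit ball for which every $r$-round $\eps$-L-LDP protocol with $n$ users has excess risk at least $\sqrt s/(7k^{3/2})$ for some $P$.
\end{lemma}

\begin{proof}
\emph{The distribution.} Let $\bbF$ be the field of size $M$. Draw $\sigma_1,\dots,\sigma_k\in\bbF$ independently and uniformly, and set $\sigma_i=0$ for $i\le0$. Let $a_i=(\sigma_{i-m+1},\dots,\sigma_i)\in\bbF^m$. A label consists of a residue $c$ modulo $b$ and, for each of the $s$ indices $i\in[k]$ with $i\equiv c$, an affine function $h_i:\bbF^m\to\bbF$. There are $b(MN)^s\le K$ labels. Under $P$, the residue is uniform, and the $h_i$ are independent and uniform subject to
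\begin{equation}\label{eq:link}
h_i(a_{i-1})=\sigma_i .
\end{equation}

\emph{The loss.} Let $\rho=1/(32k)$. Normalized random sign vectors provide unit vectors $(v_a)_{a\in\bbF^m}$ in dimension $p=O(k^2\ln N)$ with $|\ip{v_a}{v_{a'}}|\le\rho$ for $a\ne a'$. Write $w=(w_1,\dots,w_k)$ with $w_i\in\bbR^p$, ignoring any remaining coordinates. Define
\[
x_0(w,a)=\idc{a=a_0},\qquad x_i(w,a)=\sqrt k\,\ip{v_a}{w_i}\quad(i\in[k]).
\]
Let $a\cdot h\in\bbF^m$ be obtained from $a$ by deleting its first symbol and appending $h(a)$. Thus \eqref{eq:link} says that $a_{i-1}\cdot h_i=a_i$. Put
\[
D_i(w,h)=\max_{a\in\bbF^m}\big(x_{i-1}(w,a)-x_i(w,a\cdot h)-2\rho\big)_+,
\qquad
\ell\big(w,(c,(h_i))\big)=\Big(\frac1{2k}\sum_{i\equiv c}D_i(w,h_i)^2\Big)^{1/2}.
\]
This loss does not depend on $\sigma$. It is convex because each $D_i$ is convex and nonnegative. Each $D_i$ is $\sqrt{2k}$-Lipschitz in $(w_{i-1},w_i)$, and within a residue class these pairs of blocks are disjoint since $b\ge2$. So $\ell$ is $1$-Lipschitz.

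Let $w^*_i=v_{a_i}/\sqrt k$, so that $\|w^*\|=1$. For all $i\ge0$ we have $x_i(w^*,a_i)=1$, and $|x_i(w^*,a)|\le\rho$ for $a\ne a_i$. Hence $D_i(w^*,h_i)=0$ whenever \eqref{eq:link} holds, and $\cL(w^*,P)=0$. For arbitrary $w$, apply Cauchy--Schwarz within each residue class and take $a=a_{i-1}$ in $D_i$. The sum telescopes:
\begin{equation}\label{eq:tele}
\cL(w,P)\ge\frac1{b\sqrt{2ks}}\sum_{i=1}^k\big(x_{i-1}(w,a_{i-1})-x_i(w,a_i)-2\rho\big)
=\frac{\sqrt s}{\sqrt2\,k^{3/2}}\Big(\frac{15}{16}-x_k(w,a_k)\Big).
\end{equation}

\emph{The keys are hidden.} For $t\le r$ let $\zeta_t=(\sigma_{(t-1)m+1},\dots,\sigma_{tm})$, and let $\zeta_{r+1}$ contain the remaining symbols, which include all of $a_k$. Define $P^{(j)}$ like $P$, but imposing \eqref{eq:link} only for $i\le j$. Let $P_t=P^{(tm)}$. The distribution $P^{(j)}$ depends only on $\sigma_{\le j}$, and averaging it over $\sigma_j$ gives $P^{(j-1)}$. So for fixed $f$, the sequence $P^{(j)}f$ is a martingale ending at $Pf$.

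Consider its increment at an index $i>tm$. Condition on $\sigma_{\le i-m-1}$, which includes $\zeta_{<t}$. The pair $(a_{i-1},\sigma_i)$ is still uniform on $\bbF^m\times\bbF$. Let $\bar f(h)$ be the mean of $f$ under $P^{(i-1)}$ given $c\equiv i$ and $h_i=h$. The other constrained functions in this class have indices at most $i-b\le i-m-1$, so the conditioning fixes $\bar f$. For a uniformly random affine function $h$,
\[
P^{(i)}f-P^{(i-1)}f=\frac1b\Big(\E_h[\bar f(h)\mid h(a_{i-1})=\sigma_i]-\E_h\bar f(h)\Big).
\]
The values $h(a)$, $a\in\bbF^m$, are pairwise independent, so centered functions of distinct values are orthogonal. By Bessel's inequality, the mean square of the increment is
\[
\frac1{b^2N}\sum_a\Var\big(\E[\bar f(h)\mid h(a)]\big)\le\frac{\Var\bar f(h)}{b^2N}\le\frac{\|f\|_\infty^2}{b^2N}.
\]
Martingale increments are orthogonal, so \eqref{eq:hidden} holds with $\kappa=k/(b^2N)\le1/(8H)$.

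\emph{Conclusion.} By Lemma~\ref{lem:rounds}, the pair $(a_k,\hat w)$ is within total variation distance $1/4$ of a pair $(a_k,\tilde w)$ of independent variables with $\|\tilde w\|\le1$. The Gram matrix of the $v_a$ has norm at most $1+N\rho$, so
\[
\E\,x_k(\tilde w,a_k)^2\le k(1+N\rho)/N\le1/16 .
\]
Hence $x_k(\tilde w,a_k)\ge1/2$ with probability at most $1/4$, and $x_k(\hat w,a_k)<1/2$ with probability at least $1/2$. The loss is nonnegative. By \eqref{eq:tele}, the excess risk averaged over $\sigma$ is therefore at least $\frac{7}{32\sqrt2}\sqrt s/k^{3/2}\ge\sqrt s/(7k^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By scaling, it suffices to choose parameters in Lemma~\ref{lem:chain}. Note that $H\ge2r\ge2$.

(i) Let $m=1$, and let $M=N$ be the least power of two that is at least $64H^2$. Then $N\le H^9$, so $K\ge N^3$ if $C\ge27$. Take
\[
s=\min\Big\{r,\Big\lfloor\frac{\log K}{3\log N}\Big\rfloor\Big\}\ge1,
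\qquad
b=\Big\lceil\frac{r+1}s\Big\rceil\ge2 .
\]
Then $r+1\le k\le2r\le H$ and $b(MN)^s\le N^{3s}\le K$. All conditions of the lemma hold, and it gives excess risk $\Omega(\sqrt s/r^{3/2})$.

(ii) Let $M=2$, $s=1$ and $b=k=(r+1)m$, where $m$ is the largest integer with $2(r+1)m2^m\le K$. Then $m\ge1$ and $k=O(r\log K)$, and maximality gives $kN>K/8$. For large $C$ we have $K\ge256k^2$ and $K\ge64H$. These imply $N\ge32k$ and $b^2N\ge8kH$. The lemma gives excess risk $\Omega(k^{-3/2})$.
\end{proof}

\section{Linear Classification with Few Rounds}\label{sec:class}

We now prove Theorem~\ref{thm:class}. The proof of Theorem~\ref{thm:classlb} is in Appendix~\ref{app:classlb}.

The learner does not minimize a convex surrogate. After the examples are lifted to polynomials of degree $k$, the second-moment matrices of the two classes differ in some direction by a relative amount $\gamma^{1/k}$, however the examples are reweighted. Such a difference yields a weak classifier unless it is caused by a few outliers. Removing outliers costs little probability mass but shrinks a bounded potential, so it cannot continue for long.

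The polynomials come from the rational approximation of $|x|$ by \citet{newman}, which \citet{ks} used to learn intersections of halfspaces with a margin. To remove outliers in all directions at once we use the quantum entropy scores of \citet{dhl}.

Let $\theta=\gamma^{1/k}$, $\mu=\gamma^{2k}$, $D=(d+1)^k$ and $\beta=k\log(d/\gamma)$. Define the following vectors in $\bbR^D$, all of norm at most $1$:
\[
\phi(x)=2^{-k/2}(1,x)^{\otimes k},
\qquad
a_y=2^{-k/2}\bigotimes_{j=1}^k(\theta^j,\,yw^*)\quad(y=\pm1).
\]
The vectors $a_y$ appear only in the analysis. For every example $(x,y)$ with $s=y\ip{w^*}{x}\in[\gamma,1]$,
\begin{equation}\label{eq:newman}
\mu\le\ip{a_y}{\phi(x)}^2\le1,
\qquad
\ip{a_{-y}}{\phi(x)}^2\le(1-\theta)\ip{a_y}{\phi(x)}^2 .
\end{equation}
Indeed, $\ip{a_{\pm y}}{\phi(x)}=\prod_j\frac{\theta^j\pm s}2$, and $\frac{\theta^j+s}2\in[\gamma,1]$. Every ratio $|\theta^j-s|/(\theta^j+s)$ is at most $1$. For an index $j$ with $\theta^j\le s\le\theta^{j-1}$, it is at most $(1-\theta)/(1+\theta)$.

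\begin{lemma}[Weak Learner]\label{lem:weak}
There are $\Gamma=\Omega(\theta^3/\beta)$ with $\Gamma\le1/2$ and an algorithm that, for any distribution of $(X,Y)$ with margin $\gamma$, finds $h:\bbR^d\to[-1,1]$ with $\E[Yh(X)]\ge\Gamma$. It uses $O(\beta^2/\theta^3)$ rounds and $(d/\gamma)^{O(k)}$ statistical queries of tolerance $(d/\gamma)^{-O(k)}$.
\end{lemma}

\begin{proof}
For a weight function $\omega:\bbR^d\to[0,1]$, let $\Sigma_y(\omega)=\E[\idc{Y=y}\,\omega(X)\,\phi(X)\phi(X)^\top]$ and $\Sigma(\omega)=\Sigma_{+1}(\omega)+\Sigma_{-1}(\omega)$. We run Algorithm~\ref{alg:weak} with
\[
\xi=\frac\theta{24},\quad
\lambda=\frac{4\ln D}\xi,\quad
\nu=\frac\xi{32\lambda},\quad
T_0=\Big\lceil\frac{32\lambda}\xi\Big\rceil+1,\quad
J=\Big\lceil\frac2\theta\ln\frac4\mu\Big\rceil,\quad
\Lambda=\frac{4T_0J}\lambda,\quad
\Gamma=\frac\xi{8\Lambda}.
\]

\begin{algorithm}[h]
\caption{Weak Learning by Comparing Second Moments.}\label{alg:weak}
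\begin{algorithmic}[1]
\STATE $\omega\gets1$
\FOR{each of $J$ phases}
\STATE Use queries to get $S$ with $\Sigma(\omega)+\frac\mu2I\preceq S\preceq\Sigma(\omega)+\mu I$ \label{line:S}
\FOR{$y\in\{\pm1\}$}
\STATE $\omega_y\gets\omega$
\FOR{at most $T_0$ iterations}
\STATE Use queries to get a symmetric $\widehat M$ within $\nu$ of $M=S^{-1/2}\big(\Sigma_y(\omega_y)-\Sigma_{-y}(\omega)\big)S^{-1/2}$ \label{line:M}
\STATE If $\widehat M\preceq\xi I$, leave this loop \label{line:test}
\STATE $\pi\gets e^{\lambda\widehat M}/\tr e^{\lambda\widehat M}$ and $G(x)\gets\phi(x)^\top S^{-1/2}\pi S^{-1/2}\phi(x)$
\STATE Record the candidate $h=y\,\omega_y\,G\,\idc{G\le\Lambda}/\Lambda$
\STATE $\omega_y\gets\omega_y\cdot(1-\idc{G>\Lambda}/\lambda)$ \label{line:down}
\ENDFOR
\ENDFOR
\STATE $\omega\gets\min\{\omega_{+1},\omega_{-1}\}$
\ENDFOR
\STATE Estimate $\E[Yh(X)]$ to within $\Gamma/2$ for all candidates $h$
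\RETURN the candidate with the largest estimate (or $0$ if there is none)
\end{algorithmic}
\end{algorithm}

We have $T_0=O(\beta/\theta^2)$, $J=O(\beta/\theta)$ and $\Lambda=O(\beta/\theta^2)$. This gives the stated number of rounds and the bound on $\Gamma$. Since $\|S^{-1}\|\le2/\mu$, lines~\ref{line:S} and~\ref{line:M} need only the entries of the matrices $\Sigma_y(\cdot)$ to within $\mu\nu/(4D)$. All candidates take values in $[-1,1]$. It remains to show that one of them has $\E[Yh(X)]\ge2\Gamma=\xi/(4\Lambda)$. Suppose that none does.

\emph{Little weight is removed.} In each iteration, $\E[\omega G]=\tr(\pi S^{-1/2}\Sigma(\omega)S^{-1/2})\le1$. By Markov's inequality, line~\ref{line:down} lowers $\E\,\omega_y$ by at most $1/(\lambda\Lambda)$. There are at most $2T_0J$ iterations in all, so $\E\,\omega\ge1/2$ throughout. Define
\[
\Psi(\omega)=\E\big[\omega(X)\ip{a_Y}{\phi(X)}^2\big]=\sum_ya_y^\top\Sigma_y(\omega)a_y .
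\]
By \eqref{eq:newman}, we have $\mu/2\le\Psi(\omega)\le1$ throughout.

\emph{Each inner loop ends at line~\ref{line:test}.} Consider an iteration in which the test fails. The eigenvalues of $\pi$ have entropy at most $\ln D$, so $\tr(\pi\widehat M)\ge\lambda_{\max}(\widehat M)-(\ln D)/\lambda\ge3\xi/4$. Hence $\tr(\pi M)\ge\xi/2$. Let
\[
V=S^{-1/2}\,\Sigma_y\big(\omega_y\idc{G>\Lambda}\big)\,S^{-1/2},\qquad\text{so that }0\preceq V\preceq I.
\]
Because $G\ge0$ and $\omega_y\le\omega$,
\[
\frac\xi2\le\tr(\pi M)=\E[\idc{Y=y}\,\omega_yG]-\E[\idc{Y=-y}\,\omega G]\le\Lambda\,\E[Yh(X)]+\tr(\pi V).
\]
By our supposition, $\tr(\pi V)\ge\xi/4$. Line~\ref{line:down} replaces $\lambda M$ by $\lambda M-V$. The Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$ and the bound $e^{-V}\preceq I-V/2$ give
\[
\ln\tr e^{\lambda M-V}
\le\lambda\nu+\ln\tr e^{\lambda\widehat M}+\ln\tr(\pi e^{-V})
\le\ln\tr e^{\lambda M}+2\lambda\nu-\frac\xi8
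=\ln\tr e^{\lambda M}-\frac\xi{16}.
\]
At the start of the loop $M\preceq I$, so $\ln\tr e^{\lambda M}\le\lambda+\ln D\le2\lambda$. If iteration $T_0$ is reached, then $\ln\tr e^{\lambda M}\le0$. In that case $M\preceq0$ and the test succeeds.

\emph{Each phase shrinks $\Psi$.} Let $\omega$ and $\omega'$ be the weights before and after a phase. When the loop for $y$ ends, $M\preceq2\xi I$. Thus $\Sigma_y(\omega')\preceq\Sigma_y(\omega_y)\preceq\Sigma_{-y}(\omega)+2\xi S$. By \eqref{eq:newman},
\[
\sum_ya_y^\top\Sigma_{-y}(\omega)a_y\le(1-\theta)\Psi(\omega),
\qquad
\sum_ya_y^\top Sa_y\le2\Psi(\omega)+2\mu\le6\Psi(\omega).
\]
Therefore $\Psi(\omega')\le(1-\theta+12\xi)\Psi(\omega)=(1-\theta/2)\Psi(\omega)$. After $J$ phases $\Psi\le\mu/4$, which contradicts $\Psi\ge\mu/2$.
\end{proof}

It remains to boost. Boosting with statistical queries is due to \citet{ad}; we include a short argument that keeps track of the rounds.

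\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $P$ be the data distribution. Choose $T=O(\Gamma^{-2}\log(1/(\alpha\Gamma)))$ so that $(1-\Gamma^2)^{-T/2}>B$, where $B=2T/\alpha$. Start from $u_0\equiv1$. For $j=1,\dots,T$, run the weak learner on the distribution proportional to $u_{j-1}P$, which also has margin $\gamma$. Call its output $h_j$, and set
\[
\tilde u_j(x,y)=u_{j-1}(x,y)\,\frac{1-\Gamma yh_j(x)}{1-\Gamma^2},
\qquad
u_j=\tilde u_j\,\idc{\tilde u_j\le B}.
\]
A query $f$ of the weak learner is answered by the ratio of estimates of $P(u_{j-1}f/B)$ and $P(u_{j-1}/B)$. If $Pu_{j-1}\ge1/2$, this costs a factor $O(B)$ in tolerance. Otherwise we require nothing of the answers, and we set $h_j=0$ if a step of the weak learner is undefined. The final classifier is the sign of $\sum_jh_j$.

Suppose that all estimates are within tolerance. We claim that $P\tilde u_j\le1$ for all $j$. If $Pu_{j-1}\ge1/2$, then Lemma~\ref{lem:weak} and induction give $P\tilde u_j\le Pu_{j-1}\le1$. Otherwise $P\tilde u_j\le1/(2(1-\Gamma))\le1$. By Markov's inequality, the examples whose weight ever exceeds $B$ have probability at most $T/B=\alpha/2$.

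Every other example is classified correctly. Indeed, concavity gives $\ln(1-\Gamma s)\ge\frac12\ln(1-\Gamma^2)-\frac s2\ln\frac{1+\Gamma}{1-\Gamma}$ for $|s|\le1$. If such an example had $\sum_jyh_j(x)\le0$, its final weight would be at least $(1-\Gamma^2)^{-T/2}>B$.

The number of rounds is $O(T\beta^2/\theta^3)=O(\theta^{-9}\beta^5\log(1/\alpha))$. By Section~\ref{sec:prelim}, $(d/\gamma)^{O(k)}\poly(1/\alpha,1/\eps)$ users, each asked once, make all estimates accurate except with probability $\alpha/2$.
\end{proof}

\section{Conclusion and Open Questions}

Once labels outnumber users, locally private convex optimization needs about $\alpha^{-2/3}$ rounds, rising to $\Theta(1/\alpha)$ for unrestricted data. Linear classification, though usually solved through convex optimization, needs only an arbitrarily small power of $1/\gamma$.

Several questions remain. Our two bounds for SCO differ by a factor of up to $\log^{1/3}H$ in the range of Theorem~\ref{thm:lower}(i), and we do not know the answer in dimension below about $\alpha^{-3}$. Theorem~\ref{thm:upper} bounds rounds and users only: we have not optimized its polynomial in $d$, and we make no claim about the time needed to find the fixed point. For classification, our learner does not output a halfspace, and we do not know whether a proper learner can use as few rounds. It is also open whether polylogarithmically many rounds and polynomially many users can be achieved together.

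\appendix

\section{Lower Bound for Linear Classification}\label{app:classlb}

Like \citet{df}, we use distributions with matching moments, but we nest them so that each block hides the next. The basic pair is a dual polynomial for OR supported on squares, in the spirit of \citet{spalek}. We randomize it by the pattern matrix method of \citet{sherstov}.

\begin{proof}[Proof of Theorem~\ref{thm:classlb}]
Let $m=\lceil C_1\log(n/\gamma)\rceil$ for a large constant $C_1$, and let $p=4m^4$ and $k=r+1$. We show that if $p^{-2k}\ge4\gamma$, then the expected error exceeds $\gamma$ on some distribution with margin $\gamma$ in dimension $2pk=O(\log^5(n/\gamma))$. This implies the theorem.

\emph{One block.} Let $J+m$ be binomial with parameters $2m$ and $1/2$. For $b\in\{0,1\}$, define a distribution $\nu_b$ on $\{\pm1\}^p$ as follows. Draw $J$ conditioned on $J\equiv b\pmod2$, and then draw $z$ uniformly subject to $\sum_lz_l=2J^2$. This sum is at least $2$ under $\nu_1$. Under $\nu_0$ it is nonnegative, and it is zero with probability $2\binom{2m}m4^{-m}\ge m^{-1/2}$.

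Let $\chi_S(z)=\prod_{l\in S}z_l$ and $\psi(S)=\nu_1\chi_S-\nu_0\chi_S$. By symmetrization, the mean of $\chi_S$ given $\sum_lz_l$ is a polynomial of degree at most $|S|$ in that sum. Also $\E[(-1)^Jq(J)]=0$ for every polynomial $q$ of degree less than $2m$, since this expectation is a finite difference of order $2m$. Hence $\psi(S)=0$ for $|S|<m$, and $|\psi(S)|\le2$ for all $S$.

We have $2J^2\le\sqrt p$. Under the uniform distribution $U$ on $\{\pm1\}^p$, each even value of the sum in $[0,\sqrt p]$ has probability $\Omega(p^{-1/2})$, which is at least $1/p$. So $U=\frac1p\nu_0+(1-\frac1p)\nu_*$ for some distribution $\nu_*$.

A \emph{key} is a uniformly random pair $(V,\sigma)\in\{1,2\}^p\times\{\pm1\}^p$. It encodes $z\in\{\pm1\}^p$ and $y\in\{\pm1\}$ as a block $x\in\{\pm1\}^{p\times2}$, by setting $x_{l,V_l}=y\sigma_lz_l$ and drawing the other entries uniformly. Fix $y$ and a function $f$ of the block, with Fourier coefficients $\hat f$. The means of $f$ under $z\sim\nu_1$ and $z\sim\nu_0$ differ by
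\[
\sum_{S\subseteq[p]}\psi(S)\,y^{|S|}\chi_S(\sigma)\,\hat f\big(\{(l,V_l):l\in S\}\big).
\]
Square this and average, first over $\sigma$ and then over $V$. Each Fourier coefficient of order $j$ appears with probability at most $2^{-j}$. By Parseval's identity,
\begin{equation}\label{eq:pattern}
\text{the mean square of the difference is at most }4\cdot2^{-m}\|f\|_\infty^2 .
\end{equation}

\emph{The distribution.} Draw independent keys $\zeta_1,\dots,\zeta_k$. A sample from $P$ is generated as follows. Draw a uniform label $y$ and independent flags $B_1,\dots,B_{k-1}\in\{0,1\}$ with $\Pr[B_i=0]=1/p$. Set $B_0=0$ and $B_k=1$. Independently for each $i\in[k]$, draw $z_i\sim\nu_*$ if $B_{i-1}=1$, and $z_i\sim\nu_{B_i}$ otherwise. Encode $(z_i,y)$ as a block $x_i$ using $\zeta_i$. The example is $(x/\sqrt{2pk},\,y)$, where $x=(x_1,\dots,x_k)$.

The key $\zeta_i$ determines a vector $v_i$ of norm $\sqrt p$ such that $y\ip{v_i}{x_i}=\sum_lz_{i,l}$. Let $w=((2p)^{-i}v_i)_{i\in[k]}$, so that $\|w\|\,\|x\|\le\sqrt k$. Let $i$ be the first index with $B_i=1$. The sums of the earlier blocks are nonnegative, that of block $i$ is at least $2$, and the later ones are at least $-p$. Hence
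\[
y\ip wx\ge(2p)^{-i}\Big(2-\frac p{2p-1}\Big)\ge(2p)^{-k}.
\]
So $P$ has margin at least $(2p)^{-k}/\sqrt k\ge p^{-2k}\ge\gamma$.

\emph{The keys are hidden.} Obtain $P_t$ from $P$ by replacing $\nu_1$ with $\nu_0$ in blocks $t,\dots,k$. Thus $P_{k+1}=P$. Under $P_t$, for $i>t$, the vector $z_i$ depends only on the flag $B_{i-1}$, and this flag affects nothing else. So $z_i\sim U$, and $x_i$ is uniform and independent of the label and of the other blocks. Therefore $P_t$ depends only on $\zeta_{\le t}$.

The distributions $P_{j+1}$ and $P_j$ differ only in block $j$. The law of the flags, the label and the other blocks does not depend on $\zeta_j$. Conditioning on these, \eqref{eq:pattern} and Jensen's inequality bound the mean square of $P_{j+1}f-P_jf$ over $\zeta_j$ by $4\cdot2^{-m}\|f\|_\infty^2$, for any values of the other keys. By the triangle inequality over $j=t,\dots,k$, condition \eqref{eq:hidden} holds for all $t\le k$ with $\kappa=4k^22^{-m}$.

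\emph{Conclusion.} Under $P_k$, with probability at least $p^{-(k-1)}m^{-k/2}\ge p^{-2k}$, the flags $B_1,\dots,B_{k-1}$ vanish and every $z_i$ has sum zero. Given this event, the law of $(z_1,\dots,z_k)$ is symmetric under negation, so $x$ is independent of $y$. Every classifier therefore has error at least $p^{-2k}/2\ge2\gamma$ under $P_k$.

Apply Lemma~\ref{lem:rounds}, treating the whole example as the private label. The ideal output is independent of $\zeta_k$ given $\zeta_{<k}$. By \eqref{eq:hidden} with $t=k$, applied to its error indicator, its expected error under $P$ is at least $2\gamma-\sqrt\kappa$. The real output thus has expected error at least $2\gamma-\sqrt\kappa-\sqrt{\kappa H/2}$, on average over the keys. Since $k\le\log(1/\gamma)$ and $H\le5nk$, this exceeds $\gamma$ when $C_1$ is large enough.
\end{proof}

\end{document}
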